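# Phonon-assisted two-magnon Raman scattering in insulating cuprates: Exact results for the infinite lattice

Claude

*Autonomous unpublished manuscript*

## Abstract

Freitas and Singh proposed that phonons acting as momentum sinks cause the forbidden $A_{1g}$ signal, and part of the linewidth, in the Raman spectra of insulating cuprates. Their evidence came from clusters of 16 and 26 spins. We treat the problem without approximation for the spin-1/2 Heisenberg antiferromagnet on the infinite square lattice. We prove that every nontrivial local Raman operator gives a spectrum of nonzero intensity and nonzero width. For the single site operator, the ratio of $A_{1g}$ to $B_{1g}$ intensity is an explicit function of three two-spin correlations and is less than 0.328. A single bond operator gives equal intensities, and we obtain its mean frequency and an explicit lower bound on its width. Our main result is that the $A_{1g}$ spectrum extends to zero frequency and cannot vanish there faster than $\omega^5$, the power given by spin-wave theory. This is a Goldstone theorem for an operator that is invariant under spin rotations.

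## I. Introduction

The Fleury-Loudon-Elliott theory [1] describes light scattering in a Mott insulator by an operator built from nearest-neighbor spin pairs. For La$_2$CuO$_4$ and related compounds it accounts for the position of the two-magnon peak. The observed line is broader than predicted, however, and there is a strong signal in the $A_{1g}$ geometry, where the theory allows none. The work closest to ours falls into four groups.

(i) *The unmodified operator.* Series expansions [2], spin-wave theory [3] and quantum Monte Carlo simulations [4] give estimates of the $B_{1g}$ line shape or its moments. We take from Ref. 2 the idea of expressing Raman moments through ground state correlations.

(ii) *Phonons.* Random exchange constants produce broadening and $A_{1g}$ scattering in finite clusters [5]. Freitas and Singh [6], adapting the theory of infrared absorption of Lorenzana and Sawatzky [7], instead kept the Hamiltonian and let a phonon absorb momentum. They found both effects on 16 and 26 sites, and noted that these sizes were too small to be conclusive.

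(iii) *Finite momentum transfer.* Later spin-wave calculations [8] found $A_{1g}$ scattering at nonzero momentum on the infinite lattice. Their errors are not controlled for spin 1/2.

(iv) *Rigorous results.* Reflection positivity gives infrared bounds [9,10], and Chadha *et al.* [11] have recently proved Néel order for spin 1/2. Goldstone theorems then give soft fluctuations of the order parameter [12]. They rest on a nonzero commutator with the total spin, so they do not apply to Raman operators, which are singlets.

In this paper we prove that a momentum sink produces $A_{1g}$ scattering and a nonzero linewidth on the infinite lattice, and we bound the size of these effects. The main result, Theorem 3, is to our knowledge the first rigorous power-law lower bound on a singlet spectral function of this model at low frequency.

## II. Phonon-assisted scattering: site and bond operators

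We set $J=1$ and work on an $L\times L$ torus with $L$ even and $N=L^2$ sites. The Hamiltonian is

$$H=\sum_{\langle xy\rangle}\mathbf S_x\cdot\mathbf S_y-E_0 .\tag{1}$$

Its ground state $\psi$ satisfies $H\psi=0$ and is a unique singlet [13]. Ground state averages $\langle\cdot\rangle$ therefore have all the symmetries of $H$. We write

$$\epsilon=-\langle\mathbf S_0\cdot\mathbf S_{(1,0)}\rangle,\qquad s_{11}=\langle\mathbf S_0\cdot\mathbf S_{(1,1)}\rangle,\qquad s_{20}=\langle\mathbf S_0\cdot\mathbf S_{(2,0)}\rangle ,$$

so that $E_0=-2\epsilon N$.

Suppose the Raman vertex contains a term $\sum_r Q_rO_r$, where the $Q_r$ are independent local oscillators and $O_r$ is a Hermitian spin operator near $r$. Different $r$ lead to orthogonal one-phonon states and add incoherently. Apart from a constant factor and a shift by the phonon frequency, the magnetic spectrum is

$$I_O(\omega)=\sum_{n\ne0}|\langle n|O|\psi\rangle|^2\,\delta(\omega-\omega_n),\tag{2}$$

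where $\omega_n$ are the eigenvalues of $H$. We denote its total weight by $W_O$, and its weight in $0<\omega\le\Omega$ by $F_O(\Omega)$.

The single site operators (SSO) of Ref. 6 for the $A_{1g}$ and $B_{1g}$ geometries are

$$A=\mathbf S_0\cdot(\mathbf X+\mathbf Y),\qquad B=\mathbf S_0\cdot(\mathbf X-\mathbf Y),\tag{3}$$

with $\mathbf X=\mathbf S_{(1,0)}+\mathbf S_{(-1,0)}$ and $\mathbf Y=\mathbf S_{(0,1)}+\mathbf S_{(0,-1)}$. The translates $A_r$ of $A$ satisfy

$$H=\tfrac12\sum_r(A_r+4\epsilon).\tag{4}$$

We also consider oscillators that each modulate one bond. The operator is then $b=\mathbf S_1\cdot\mathbf S_2$, for neighboring sites 1 and 2. The two geometries differ only in the sign attached to vertical bonds, so both have the spectrum $I_b$.

By the *infinite lattice* we mean a limit $L\to\infty$ along any sequence for which all local averages converge. By Eq. (10) below, local time correlations then converge as well. The measures (2) thus converge weakly, and so do their moments, which are bounded uniformly in $L$. Our results hold for every such limit.

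## III. Analytical methods

The letters $c$ and $C$ denote positive constants that may change from line to line. They do not depend on $L$ or on the length $\ell$ introduced below. Distances on the lattice are measured in the maximum norm.

### A. Published results used

**Reflection positivity** [9,10]. Cut the torus into two halves by mirror lines that bisect bonds. Let $\theta$ be the antilinear automorphism defined by $\theta(\mathbf S_x)=-\mathbf S_{\bar x}$, where $\bar x$ is the mirror image of $x$. A bond crossing the mirror equals $-\sum_aS^a_x\theta(S^a_x)$. For operators $X,Y$ in the left half,

$$\langle X\theta(X)\rangle\ge0,\qquad|\langle X\theta(Y)\rangle|^2\le\langle X\theta(X)\rangle\langle Y\theta(Y)\rangle .\tag{5}$$

For Hermitian $X,Y,U_i,V_i$ in the left half, let $E(X,U;Y,V)$ be the lowest eigenvalue of $X+\theta(Y)-\sum_iU_i\theta(V_i)$. Then

$$2E(X,U;Y,V)\ge E(X,U;X,U)+E(Y,V;Y,V).\tag{6}$$

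**Gaussian domination** [9,10]. Let $\eta_x=\pm1$ be the sublattice sign and let $\lambda(k)=4-2\cos k_1-2\cos k_2$. For real $g$ with $\sum_xg_x=0$, put $\hat g(k)=\sum_xg_xe^{ikx}$ and

$$\Phi(g)=\sum_xg_x\eta_xS_x^z,\qquad\chi(g)=\frac1N\sum_{k\ne0}\frac{|\hat g(k)|^2}{\lambda(k)} .$$

Then $H+a\Phi+a^2\chi/2\ge0$ for all real $a$. Second-order perturbation theory and the discriminant in $a$ give, respectively,

$$\langle\Phi H^{-1}\Phi\rangle\le\chi/2,\qquad\langle\phi|\Phi|\phi\rangle^2\le2\chi\,\|\phi\|^2\langle\phi|H|\phi\rangle\quad\text{for every vector }\phi .\tag{7}$$

Let $S(q)=\sum_xe^{iqx}\langle S^z_0S^z_x\rangle$ and $Q=(\pi,\pi)$. The infrared bound of Ref. 10 is

$$S(q)^2\le\frac{\epsilon\,\lambda(q)}{6\,\lambda(q-Q)},\qquad q\ne Q .\tag{8}$$

**Néel order** [11]. For $M=N^{-1}\sum_x\eta_xS^z_x$,

$$\liminf_{L\to\infty}\,\langle M^2\rangle\ge7.63\times10^{-4}.\tag{9}$$

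This is a computer-assisted theorem. We use only the positivity of the limit, and only for Theorem 3. The same paper proves $2\epsilon\ge0.668047$ on the infinite lattice.

**Finite propagation speed** [14]. Let $X(t)=e^{iHt}Xe^{-iHt}$. There is a constant $v$ such that, if $X$ and $Y$ each act on at most five sites and their supports are a distance $d$ apart,

$$\|[X(t),Y]\|\le C\|X\|\,\|Y\|\,e^{v|t|-d}.\tag{10}$$

### B. Two consequences of reflection positivity

The first lemma is a local form of an argument that Lieb [15] used for finite systems.

**Lemma 1.** *On the infinite lattice, $\langle X^\dagger X\rangle>0$ for every nonzero operator $X$ acting on finitely many sites.*

*Proof.* Suppose the reduced density matrix of some rectangle $R$ has a kernel. Choose such an $R$ with the fewest columns, and let $\Pi$ project on the kernel. Place the mirror along the right edge of $R$. Since $\langle\Pi\rangle=\langle\theta(\Pi)\rangle=0$, any product ending in $\Pi$ or $\theta(\Pi)$ has zero average.

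Let $Z$ be a spin component at a site of the last column, and put $Y=Z\Pi$. Stationarity gives $\langle[H,Y\theta(Y)]\rangle=0$, and only finitely many bonds contribute to this commutator. Terms in which the bond stands to the left of $Y\theta(Y)$ vanish. So do terms in which it stands to the right and lies within one half, because it then commutes with $\Pi$ or with $\theta(\Pi)$. Only the crossing bonds remain:

$$\sum_{x,a}\big\langle\,Z\Pi S^a_x\;\theta(Z\Pi S^a_x)\,\big\rangle=0 ,$$

where $x$ runs over the last column.

By (5), every term vanishes, including the one with $S_x^a=Z$. The Schwarz inequality in (5), with the identity as second operator, then gives $\langle Z\Pi Z\rangle=0$. Thus $Z$ maps the kernel into itself and, being Hermitian, commutes with $\Pi$.

This holds for every $Z$, so $\Pi$ acts trivially on the last column. Either the rectangle without that column has a kernel, or $R$ has one column and $\Pi=1$. Both are impossible. ∎

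The second lemma rules out an elastic line formed by finite-size levels that collapse to zero frequency.

**Lemma 2.** *For every $L$, $\int I_A(\omega)\,d\omega/\omega\le2\epsilon$. Hence $I_A$ has no delta function at $\omega=0$ on the infinite lattice.*

*Proof.* For real numbers $\xi_x$, let $E(\xi)$ be the lowest eigenvalue of

$$\sum_{\langle xy\rangle}\xi_x\xi_y\,\mathbf S_x\cdot\mathbf S_y+2\epsilon\sum_x\xi_x^2 .$$

It vanishes for constant $\xi$. We show that $E(\xi)\ge0$ by the minimization argument of Ref. 10.

Restrict the $\xi_x$ to any finite set of values. Among the minimizers of $E$, take one with the fewest bonds on which $\xi_x\ne\xi_y$. If there is such a bond, put a mirror through it. By (6), the two configurations obtained by reflecting either half are also minimizers. One of them has fewer unequal bonds, a contradiction. So a constant configuration is a minimizer.

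Taking $\xi_0=1+a$ and $\xi_x=1$ elsewhere gives

$$H+a(A+4\epsilon)+2\epsilon a^2\ge0 .$$

The order $a^2$ of the lowest eigenvalue gives the stated bound. The weight below $\Omega$ is then at most $2\epsilon\Omega$, and this survives the limit $L\to\infty$. ∎

### C. Two separated but correlated probes

We need two-sided bounds on the structure factor near $Q$. For large $L$,

$$S(Q+k)\le C/|k|\quad(k\ne0),\qquad S(Q+k)\ge c/|k|\quad(0<|k|\le1).\tag{11}$$

The upper bound follows from (8). The lower bound is the uncertainty argument of Pitaevskii and Stringari [12], which we adapt to the singlet state. Put

$$U=N^{-1/2}\sum_re^{ikr}S^x_r,\qquad V=N^{-1/2}\sum_re^{-ikr}\eta_rS^y_r .$$

Then $[U,V]=iM$, $[U,M]=-iV^\dagger/N$ and $[M,V]=-iU^\dagger/N$. It follows that

$$UMV-VMU=iM^2-i(V^\dagger V+U^\dagger U)/N .$$

Since $\|M\|\le1/2$, the Schwarz inequality gives

$$\langle M^2\rangle\le\sqrt{S(k)S(Q+k)}+[S(k)+S(Q+k)]/N .$$

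For $0<|k|\le1$, Eq. (8) shows that the last term is $O(1/L)$ and that $S(k)\le C|k|$. With (9), this proves (11).

**Lemma 3.** *For every integer $\ell\ge1$ and all sufficiently large $L$, there are real functions $g,g'$ of zero sum with the following properties. They are bounded by $\ell^{-2}$, they vanish for $|x|>C\ell$, and their supports are at least $\ell$ apart. With $\Phi=\Phi(g)$ and $\Phi'=\Phi(g')$,*

$$\langle\Phi\Phi'\rangle\ge\frac c\ell,\qquad\chi(g),\chi(g')\le C,\qquad\langle\Phi^4\rangle,\langle\Phi'^4\rangle\le\frac C{\ell^2}.\tag{12}$$

*Proof.* Define the positive semidefinite form

$$(f,f')=\frac1N\sum_{k\ne0}\hat f(k)^*\hat f'(k)\,S(Q+k).$$

For functions of zero sum it equals $\langle\Phi(f)\Phi(f')\rangle$. Splitting the sum at $|k|=1/a$ and using (11) and Parseval's identity, we find

$$(f,f)\le C/a\qquad\text{if }\sum_x|f_x|\le1\text{ and }\max_x|f_x|\le a^{-2}.\tag{13}$$

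For an integer $a$, consider the tent function

$$f_a(x)=a^{-4}(a-|x_1|)_+(a-|x_2|)_+ .$$

It has unit sum and satisfies the conditions in (13). Its Fourier transform is a product of Fejér kernels, so it is nonnegative, and it exceeds $1/2$ for $|k|\le1/a$.

Let $\kappa\ge4$ be an integer, and put $R=\kappa^4\ell$ and $z=(3R,0)$. Let $h$ be the restriction of $f_{\kappa\ell}$ to $|x|<2\ell$. Define

$$g=f_\ell-f_R(\cdot-z),\qquad g'=f_{\kappa\ell}-h-\Big(1-\sum_xh_x\Big)f_R(\cdot+z).$$

These functions have the required sums, sizes and supports. The contributions to $(g,g')$ are of three kinds:

- Every term of $(f_\ell,f_{\kappa\ell})$ is nonnegative. By (11), those with $|k|\le1/(\kappa\ell)$ add up to at least $c/(\kappa\ell)$.
- The function $\kappa^2h/16$ satisfies (13) with $a=\ell$. Hence $|(f_\ell,h)|\le C/(\kappa^2\ell)$.
- By (13) and the Schwarz inequality, each term containing $f_R$ is at most $C/\sqrt{\ell R}=C/(\kappa^2\ell)$ in modulus.

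These constants do not depend on $\kappa$. We fix $\kappa$ large enough that the first contribution dominates, which proves the first bound in (12).

Since $g$ has zero sum, $|\hat g(k)|\le C\ell|k|$. We use this for $|k|\le1/\ell$, and Parseval's identity with $\sum g_x^2\le C\ell^{-2}$ for the other $k$. The result is $\chi(g)\le C$.

For the last bound, let $y=\langle\Phi^4\rangle^{1/4}$ and $\phi=D\psi$, where $D=[\max(\Phi,0)]^{3/2}$. Spin-flip symmetry gives $\langle\phi|\Phi|\phi\rangle=y^4/2$, and Hölder's inequality gives $\|\phi\|^2\le y^3$. In the basis of $S^z$ configurations $\sigma$, the operator $D$ is diagonal and $\psi$ is real. Because $H\psi=0$,

$$\langle\phi|H|\phi\rangle=-\tfrac12\sum_{\sigma\ne\sigma'}H_{\sigma\sigma'}\,\psi_\sigma\psi_{\sigma'}(D_\sigma-D_{\sigma'})^2 .$$

Each nonzero off-diagonal element equals $1/2$. It exchanges the spins on one bond $\langle rr'\rangle$ and changes $\Phi$ by $\pm(g_r+g_{r'})$. Therefore

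$$(D_\sigma-D_{\sigma'})^2\le\tfrac94(g_r+g_{r'})^2\big(|\Phi_\sigma|+2\ell^{-2}\big).$$

Using $2|\psi_\sigma\psi_{\sigma'}|\le\psi_\sigma^2+\psi_{\sigma'}^2$, we obtain $\langle\phi|H|\phi\rangle\le C\ell^{-2}(y+\ell^{-2})$. The second inequality in (7) now gives $y^5\le C\ell^{-2}(y+\ell^{-2})$, and so $y^4\le C\ell^{-2}$. The same arguments apply to $g'$. ∎

## IV. Results

### A. General momentum sinks

**Theorem 1.** *Let $O$ be a Hermitian operator on finitely many sites, other than a multiple of the identity. On the infinite lattice, $I_O$ is not concentrated on any finite set of frequencies. In particular, its inelastic part has nonzero weight and nonzero width.*

*Proof.* Let $X$ be a local operator that is not a multiple of the identity. Among the sites on which it acts nontrivially, let $x$ be one furthest to the right, and let $x'=x+(1,0)$. The only part of $[H,X]$ that acts on $x'$ is $\sum_a[S^a_x,X]S^a_{x'}$, which is nonzero. Each commutator with $H$ thus extends the support one column to the right.

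It follows that $X=q(\mathrm{ad}_H)(O-\langle O\rangle)$ is nonzero for every nonzero polynomial $q$, where $\mathrm{ad}_H=[H,\cdot\,]$. By Lemma 1,

$$\int|q(\omega)|^2I_O(\omega)\,d\omega=\langle X^\dagger X\rangle>0 .$$

If $I_O$ were concentrated on a finite set, a polynomial vanishing on that set would violate this. ∎

### B. Intensities, position and width

Put $\delta=\frac32-4\epsilon$, $p=\frac12-2\epsilon$ and $s=2s_{11}+s_{20}$.

**Theorem 2.** *The following hold for every even $L\ge4$ and on the infinite lattice.*

*(a) The intensities of the single site operators are*

$$W_A=\tfrac34+2s_{11}+s_{20}+2\epsilon-16\epsilon^2,\qquad W_B=\tfrac34-2s_{11}+s_{20}+2\epsilon ,\tag{14}$$

*and they satisfy*

$$\frac{2\delta(1-2\delta)}{5+6\delta}\le\frac{W_A}{W_B}\le2\delta .\tag{15}$$

*(b) The single bond spectrum has weight $(1-p^2)/4$ and mean frequency*

$$\bar\omega=\frac{2(3\epsilon+s)}{1-p^2},\qquad\text{with }\ \tfrac34-2\delta\le s\le\tfrac34 .\tag{16}$$

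*With $\gamma_n=(n+\bar\omega^2p^2)^{1/2}$, its standard deviation $\Delta$ obeys*

$$(1-p^2)\Delta^2\ge(\gamma_{13}-\bar\omega)(\bar\omega-\gamma_9)+\big(1-\tfrac43s\big)(\gamma_9-\gamma_7)(\gamma_{13}-\gamma_7).\tag{17}$$

*Proof of (a).* Let $\mathbf T=\mathbf X+\mathbf Y$. For $\mathbf V=\mathbf X\pm\mathbf Y$ we have $\mathbf V\times\mathbf V=i\mathbf T$. The Pauli algebra of $\mathbf S_0$ then gives

$$A^2=\tfrac14\mathbf T^2-\tfrac12A,\qquad B^2=\tfrac14(2\mathbf X^2+2\mathbf Y^2-\mathbf T^2)-\tfrac12A .$$

Equation (14) follows from $\langle A\rangle=-4\epsilon$, $\langle B\rangle=0$ and $\langle(\mathbf X\pm\mathbf Y)^2\rangle=3+4s_{20}\pm8s_{11}$.

The operators $\mathbf X^2,\mathbf Y^2,\mathbf T^2$ and $u=A+\frac32$ commute. Addition of angular momenta gives the joint eigenvalues:

| spin $T$ | 2 | 1 | 0 | 1 | 2 |
|---|---|---|---|---|---|
| $u$ | 0 | 1/2 | 3/2 | 2 | 5/2 |
| $B^2$ | 5/4 | 1 or 2 | 0 or 2 | 1/4 or 5/4 | 0 |

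We have $\langle u\rangle=\delta\ge0$, and the Néel trial state gives $\delta\le1/2$. In every column,

$$u^2\ge\tfrac12u,\qquad B^2\le\tfrac54+\tfrac32u,\qquad u^2-2\delta B^2\le\tfrac52u-2\delta\big(\tfrac54-\tfrac12u\big).$$

Take averages and use $W_A=\langle u^2\rangle-\delta^2$. The first two inequalities give the lower bound in (15). The third gives $W_A-2\delta W_B\le0$.

*Proof of (b).* Equation (14) can be written $W_A=s-\frac34+\frac52\delta-\delta^2$. Together with $W_A\ge\delta/2-\delta^2$ and $s_{11},s_{20}\le1/4$, this gives the range of $s$.

The operator $P=2b+\frac12$ exchanges spins 1 and 2. It satisfies $P^2=1$ and $\langle P\rangle=p$, which gives the weight. Let $\mathbf M_i$ be the sum of the three other spins adjacent to site $i$. The part of $H$ that does not commute with $P$ is

$$K=\tfrac12(\mathbf S_1-\mathbf S_2)\cdot(\mathbf M_1-\mathbf M_2),\qquad PK=-KP .$$

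Hence $HP\psi=-2PK\psi$ and $\langle PHP\rangle=-2\langle K\rangle=2(3\epsilon+s)$. This proves (16).

Define $G=\bar\omega pP-2K$, so that $\langle G\rangle=\bar\omega$. Since $P$ is unitary,

$$(1-p^2)\Delta^2=\|P(H-\bar\omega)(P-p)\psi\|^2=\langle(G-\bar\omega)^2\rangle .\tag{18}$$

The width is thus set by the variance of an eight-spin operator, whose spectrum we can find.

We have $G^2=4K^2+\bar\omega^2p^2$. The operator $K$ interchanges the singlet and triplet sectors of the bond, so the nonzero eigenvalues of $K^2$ all occur in the singlet sector. There

$$4K^2=2\mathbf M_1^2+2\mathbf M_2^2-(\mathbf M_1+\mathbf M_2)^2 .$$

Let $\nu$ count how many of $\mathbf M_1,\mathbf M_2$ have spin 1/2. It commutes with $G$. The nonzero eigenvalues of $4K^2$ are

$$3,9,13,15\ \ (\nu=0),\qquad3,7\ \ (\nu=1),\qquad1,3\ \ (\nu=2).$$

Put $q(x)=(x-\gamma_9)(x-\gamma_{13})$. No eigenvalue of $G$ lies strictly between the roots of $q$. For $\nu=1$ we have $G\le\gamma_7$. For $\nu=2$ we have $G\le\gamma_3$, and $q(\gamma_3)\ge2q(\gamma_7)$ by concavity of the square root. Therefore $q(G)\ge q(\gamma_7)\,\nu$.

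Finally, $\langle\mathbf M_i^2\rangle=\frac94+2s$ implies $\langle\nu\rangle=1-\frac43s$. By (18), $\langle q(G)\rangle=(1-p^2)\Delta^2+q(\bar\omega)$, and (17) follows. ∎

We now insert published ground state data. The certified energy bound of Ref. 11 gives, rigorously on the infinite lattice,

$$W_A/W_B<0.328 .$$

The Monte Carlo value $2\epsilon=0.669442$ [16] gives

$$0.036<W_A/W_B<0.323,\qquad2.94J<\bar\omega<3.62J,\qquad\Delta>0.15J .$$

To check the last bound, let $x\in[0,0.664]$ be the distance of $\bar\omega$ below its largest allowed value, $3.612$. The second term of (17) is at least $0.21x$. In the first term, $\gamma_{13}-\bar\omega$ lies between $0.045$ and $0.70$, and $\bar\omega-\gamma_9\ge0.55-x$. The sum therefore exceeds $0.024$.

Knowing $s_{11}$ and $s_{20}$ sharpens these numbers. The proof applies equally to the 40-site cluster of Ref. 17, for which $\epsilon=0.338685$, $s_{11}=0.207198$ and $s_{20}=0.185133$. For that cluster,

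$$W_A=0.192,\qquad W_B=1.198,\qquad W_A/W_B=0.160,\qquad\bar\omega=3.34J,\qquad\Delta>0.39J .$$

### C. The low-frequency tail

**Theorem 3.** *Let $O$ be the $A_{1g}$ single site operator $A$ or the single bond operator $b$. On the infinite lattice there is a $c>0$ such that, for all sufficiently small $\Omega$,*

$$F_O(\Omega)\ge\frac{c\,\Omega^6}{\ln^6(1/\Omega)}.\tag{19}$$

*Moreover,*

$$\limsup_{\Omega\to0}\,\Omega^{-6}F_O(\Omega)>0 .\tag{20}$$

*The same holds for $O=\sum_jc_j\,\mathbf S_0\cdot\mathbf S_j$, with $j$ running over the neighbors of 0 and $\sum_jc_j\ne0$. It also holds for any finite sum $O=\sum_ra_rA_r$ with $\sum_ra_r\ne0$.*

Thus the spectrum has no gap, and it cannot behave as $\omega^\alpha$ with $\alpha>5$.

The proof uses Eq. (4), the same identity that forbids $A_{1g}$ scattering at zero momentum. A partial sum of the $A_r$ generates the time evolution of one probe from Lemma 3 and leaves the other alone. If this sum nearly annihilated the ground state, the correlation between the probes would be nearly constant in time. Positivity of the energy forbids this. The use of causality together with analyticity is borrowed from relativistic field theory [18] and from proofs of clustering on lattices [19].

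*Proof.* Take $\ell$ large, then $L$ large, and let $\Phi,\Phi'$ be the probes of Lemma 3. Put $T=\ell/(8v)$ and

$$\Gamma(t)=\langle\Phi(t)\Phi'\rangle=\langle\Phi e^{-iHt}\Phi'\rangle .$$

*Step 1: $\Gamma$ varies appreciably on $[-T,T]$.* Since $H\ge0$, the function $\Gamma$ is analytic in the lower half plane. By (12) it is bounded there by $C/\ell$, and $\Gamma(0)\ge c/\ell$.

Both probes have zero mean, and $e^{-\tau\omega}\le1/(\tau\omega)$. Equations (7) and (12) therefore give $|\Gamma(-i\tau)|\le C/\tau$. Choose $\tau$ to be a fixed multiple of $\ell$, large enough that $|\Gamma(-i\tau)|\le\Gamma(0)/2$.

The function $\Psi(z)=\ell\,[\Gamma(z)-\Gamma(0)]$ is then bounded by $C$ in the lower half plane, and $|\Psi(-i\tau)|\ge c$. The Poisson inequality for the subharmonic function $\ln|\Psi|$ gives

$$|\Psi(-i\tau)|\le C^{1-\beta}\Big(\max_{|t|\le T}|\Psi(t)|\Big)^\beta,\qquad\beta=\frac2\pi\arctan\frac T\tau .$$

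The exponent $\beta$ does not depend on $\ell$. Hence $|\Gamma(t)-\Gamma(0)|\ge c/\ell$ for some $|t|\le T$, and so

$$\max_{|t|\le T}|\dot\Gamma(t)|\ge c\,\ell^{-2}.\tag{21}$$

*Step 2: the Raman spectrum bounds $\dot\Gamma$.* Let $\Lambda$ be the set of sites within distance $\ell/2$ of the support of $g$. It contains at most $C\ell^2$ sites. For any probability measure $w$ on $[-T,T]$, define

$$H_\Lambda=\tfrac12\sum_{r\in\Lambda}(A_r+4\epsilon),\qquad\tilde H=\int w(dt')\,H_\Lambda(t').$$

By (4), every term of $H-H_\Lambda$ is at least $\ell/2-1$ away from the support of $g$. Every term of $H_\Lambda$ is at least that far from the support of $g'$. For $|t|,|t'|\le T$ we have $v|t-t'|\le\ell/4$. Summing (10) over the terms shows that

$$[H-\tilde H,\Phi(t)],\qquad[\tilde H,\Phi'],\qquad[\Phi(t),\Phi']$$

all have norm $O(e^{-c\ell})$, uniformly in $L$ and $w$. With $X=\Phi(t)\Phi'$, it follows that

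$$\dot\Gamma(t)=i\langle[H,\Phi(t)]\Phi'\rangle=i\langle[\tilde H,X]\rangle+O(e^{-c\ell}).\tag{22}$$

Since $\tilde H$ is Hermitian,

$$|\langle[\tilde H,X]\rangle|\le\|\tilde H\psi\|\,\big(\|X\psi\|+\|X^\dagger\psi\|\big).$$

The probes nearly commute, so the fourth moments in (12) give

$$\|X\psi\|^2,\ \|X^\dagger\psi\|^2\le\langle\Phi^4\rangle^{1/2}\langle\Phi'^4\rangle^{1/2}+O(e^{-c\ell})\le C\ell^{-2}.$$

Let $\hat w(\omega)=\int w(dt)e^{i\omega t}$. The triangle inequality and translation invariance give

$$\|\tilde H\psi\|\le C\ell^2\Big[\int|\hat w(\omega)|^2I_A(\omega)\,d\omega\Big]^{1/2}.$$

Inserting these bounds in (22) and comparing with (21), we obtain

$$\int|\hat w(\omega)|^2I_A(\omega)\,d\omega\ge c\,T^{-6}.\tag{23}$$

The constant does not depend on $w$. Since $|\hat w|^2$ is bounded and continuous, (23) passes to the infinite lattice. Rounding $8vT$ up to an integer extends it to all large real $T$.

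*Step 3: choice of $w$.* Let $w$ be the $n$-fold convolution of the uniform distribution on $[-T/n,T/n]$. Then

$$|\hat w(\omega)|^2\le\min\{1,(n/\omega T)^{2n}\}.$$

By Lemma 2, the point $\omega=0$ contributes nothing to (23). Choose $n=\lceil4\ln(1/\Omega)\rceil$ and $T=en/\Omega$. Then $|\hat w|^2\le e^{-2n}\le\Omega^8$ for $\omega>\Omega$, so that

$$F_A(\Omega)+W_A\Omega^8\ge c\,(\Omega/en)^6 .$$

This proves (19) for $A$.

With $n=4$ instead, an integration by parts bounds the left side of (23) by

$$8\int_1^\infty F_A(4x/T)\,x^{-9}dx .$$

If $F_A(\Omega)$ were $o(\Omega^6)$, this would be $o(T^{-6})$ by dominated convergence, contradicting (23). This proves (20) for $A$.

*Step 4: the other operators.* The four lattice rotations of $O=\sum_jc_j\mathbf S_0\cdot\mathbf S_j$ add up to $(\sum_jc_j)A$. Apply a spectral projector of $H$ and the triangle inequality. This gives $I_O\ge(\sum_jc_j)^2I_A/16$, which covers the case $O=b$.

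For $O=\sum_ra_rA_r$, the translates of $O-\langle O\rangle$ add up to $2(\sum_ra_r)H$. They can therefore replace the terms $A_r+4\epsilon$ in Step 2. Lemma 2 and the triangle inequality again exclude an elastic line. ∎

To see whether the exponent can be lowered, we compare with linear spin-wave theory. This comparison is approximate and is not part of the proof. At long wavelengths $A$ is twice the energy density of two free fields with velocity $c_s$. For each field, the energy density creates a pair $k,k'$ at relative angle $\vartheta$ with amplitude $\frac12\sqrt{\omega_k\omega_{k'}}\,(1+\cos\vartheta)$. Summing over pairs gives

$$I_A(\omega)\simeq\int\frac{d^2k\,d^2k'}{(2\pi)^4}\,\omega_k\omega_{k'}(1+\cos\vartheta)^2\,\delta(\omega-\omega_k-\omega_{k'})=\frac{\omega^5}{80\pi^2c_s^4}.$$

Then $F_A\propto\Omega^6$, so the exponent in Theorem 3 is the one expected from two-magnon emission.

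## V. Conclusion

The $A_{1g}$ scattering and the finite linewidth that Freitas and Singh found on small clusters persist on the infinite lattice, for every nontrivial local Raman operator. For their $A_{1g}$ operator and for the single bond operator, Néel order forces the spectrum down to zero frequency. The weight there is at least of the order given by spin-wave theory, up to a logarithm.

The sum rules also provide a test of the mechanism. Independent site-centered sinks give less than one third as much integrated intensity in $A_{1g}$ as in $B_{1g}$, whereas independent bond-centered sinks give identical spectra. A measured ratio above 0.328 cannot come from the single site operator alone within the nearest-neighbor model.

We have not determined the full line shape, or shown that it is broader than the Fleury-Loudon-Elliott line. For the $B_{1g}$ single site operator we have the exact weight and a nonzero width, but no low-frequency bound. An upper bound matching Theorem 3 also remains open.
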